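\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\Qb{\overline{\mathbb Q}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}
\def\cC{{\mathcal C}}
\def\cY{{\mathcal Y}}
\def\bL{\bar{L}}
\def\bM{\bar{M}}
\def\bN{\bar{N}}
\def\hh{\hat{h}}
\def\hF{h_{\mathrm{Fal}}}
\def\dg{\widehat{\deg}\,}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Small Points and Differentials of the Third Kind]
{Small Points and Differentials of the Third Kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The admissible Green function attaches a differential of the third kind to each divisor of degree zero on a curve of genus $g$ over a number field.
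For divisors of small N\'eron--Tate height, we determine how well this differential can be approximated by algebraic differentials of arbitrary degree. The sharp exponent is $g/(g+1)$, and the constant term is given by the Faltings height, up to an explicit error depending only on $g$.
We also prove a Bogomolov theorem for the universal vector extension of the Jacobian. The main tool is a convergence theorem for minima of heights in families.
\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

Small points have been studied through admissible Green functions since S. Zhang's article \cite{Zh1}. For a curve $C$ of genus at least $2$ with Jacobian $J$, the Bogomolov conjecture asserts that only finitely many points of $C$ have small N\'eron--Tate height in $J$. Over number fields this was proved by E. Ullmo \cite{U} and Zhang \cite{Zh4}. Zhang \cite{Zh5} related its effective form to invariants $\varphi$, $\lambda$ and $\epsilon$ of the reduction graphs. Z. Cinkir proved the required graph inequalities in \cite{C1}, and found their sharp form for genus $3$ in \cite{C2}. For uniform results we refer to \cite{Y2}, \cite{W} and \cite{LLY}.

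On $J$ itself small points are dense, and we ask about their Green functions. The derivative of the archimedean Green function of a divisor $D$ of degree zero gives the differential $\eta_D$ with residue divisor $D$ and purely imaginary periods. J.-B. Bost and K. K\"unnemann \cite{BK}, extending work of D. Bertrand, showed that $\eta_D$ can be algebraic only when $D$ is torsion. Differentials of the third kind, taken modulo logarithmic derivatives, form the universal vector extension $G$ of $J$. A. Chambert-Loir \cite{CL} constructed a canonical height on universal vector extensions and studied it on torsion points, following P. Cohen \cite{Co}. We use a height $h_R$ modeled on his. It charges an algebraic differential $\eta$ for its denominators, and for the amount by which its distance from $\eta_D$ exceeds $R$.

Our results are the following. None of them restricts the degree of the fields of definition.

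(i) Let $m_R(x)$ be the infimum of $h_R$ on the differentials whose residue divisor has class $x\in J$. For $R$ below an explicit bound, $m_R(x_n)$ converges along every strict sequence of small points. The limit $m_R$ is independent of the sequence, and
$$
\Big|\, m_R-\frac{g\log(1/R)-\hF(C)}{g+1}\,\Big|\leq \frac g2\log 2,
$$
where $\hF(C)$ is the stable Faltings height (Theorem~\ref{thm sharp}). Thus the approximations supplied by geometry of numbers are best possible, up to a constant depending only on $g$.

(ii) Only finitely many points of $G(\Qb)$ have sufficiently small canonical height (Corollary~\ref{cor Bogomolov}). So the conclusion of the Bogomolov conjecture, which fails for $J$, holds for the whole group $G$. Theorem~\ref{thm finite} gives a quantitative form.

(iii) We show that for any projective family over a base of height zero, the minimum of a relatively semipositive height on the fibre converges along generic sequences of small points. The limit is approached by algebraic multisections of the family (Theorem~\ref{thm minima}).

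The closest earlier results to (iii) concern quantities given by intersection numbers. Chambert-Loir and A. Thuillier \cite{CT} proved that the height for any adelic line bundle converges along such a sequence, by the variational method of \cite{SUZ}. P. Destic, N. Hultberg and M. Szachniewicz \cite{DHS} treated heights of fibres. To reach the minimum we combine the variational method with the induction from Kleiman's theorem on nef divisors, whose arithmetic version goes back to \cite{Zh2}.

The exceptional sets in our theorems are not effective. We do not settle Zhang's conjectured lower bound for the admissible self-intersection over number fields \cite[Section 1.4]{Zh5}, or the relative Bogomolov conjecture.

\section{Differentials and their heights}\label{sec heights}

In this section we define the local norms of a differential, the heights $h_R$, and a vector bundle whose minima they compute.

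Throughout, $C$ is a smooth, projective, geometrically connected curve of genus $g\geq1$ over a number field, which we enlarge whenever needed. A sum $\sum_v$ runs over the places of a field of definition $K$ and carries the weights $[K_v:{\mathbb Q}_v]/[K:{\mathbb Q}]$. Arithmetic degrees and intersection numbers are normalized in the same way. We fix a symmetric ample line bundle on $J$ and write $\hh$ for its N\'eron--Tate height.

A \textit{differential of the third kind} is a rational $1$-form $\eta$ on $C_{\Qb}$ with at most simple poles and with integer residues. Its residue divisor $\Res\eta$ has degree zero. Modulo the forms $df/f$, these differentials are the points of the universal vector extension \cite{MM}
$$0\longrightarrow\Omega\longrightarrow G\longrightarrow J\longrightarrow0,\qquad \Omega=H^0(C,\Omega^1_C).$$
The group $G$ classifies line bundles with connection on $C$. Here $\eta$ corresponds to $\cO(\Res\eta)$ with $\nabla1=\eta\otimes1$. For $\xi\in G(\Qb)$ we write $\hh(\xi)$ for the height of its image in $J$.

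Let $v$ be archimedean. On $\Omega$ we use the norm $\|\alpha\|_v^2=\frac i2\int_{C_v}\alpha\wedge\bar\alpha$. The map $\eta\mapsto\exp\int\eta$ is an isomorphism of complex Lie groups
\begin{equation}\label{eqn Betti}
G_v(\CC)\cong \operatorname{Hom}\big(H_1(C_v,\ZZ),\CC^*\big)\cong(\CC^*)^{2g}.
\end{equation}
The maximal compact subgroup maps isomorphically onto $J_v(\CC)$. It consists of the classes of the differentials $\eta_{D,v}$ with residue divisor $D$ and purely imaginary periods. Note that $\eta_{D,v}$ is additive in $D$, and that $\eta_{\dv f,v}=df/f$.

Now let $v$ be a discrete valuation, with ring $\cO_v$, of a field over which $C$ is defined. Let $\eta$ have at most simple poles, contained in $\{y_1,\dots,y_r\}$. After a finite extension, choose a semistable model $\cC$ on which the $y_i$ extend to disjoint sections in the smooth locus. We define $\|\eta\|_v$ to be the norm whose unit ball is
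$$H^0(\cC,\omega^{\log}),\qquad \omega^{\log}=\omega_{\cC/\cO_v}(y_1+\dots+y_r).$$
As $\cC$ is normal, $\|\eta\|_v\leq1$ means that $\eta$ is regular at the generic point of each component of the special fibre, that is, at each vertex of the reduction graph.

\begin{lemma}\label{lem local}
The norm $\|\eta\|_v$ is independent of the model and of the marked points. We have $\|df/f\|_v\leq1$ for every nonzero rational function $f$. Every divisor of degree zero is the residue divisor of some $\eta$ with $\|\eta\|_v\leq1$.
\end{lemma}

\begin{proof}
The special fibre of a semistable model is reduced. So at the generic point of a component, $f$ is a constant times a unit, and $df/f$ is regular.

The sheaf $\omega^{\log}$ commutes with base change and is locally generated by forms $df/f$. Its sections are therefore regular on every component of a semistable model dominating $\cC$. Conversely, regularity on those components implies regularity on the components of $\cC$. After an extension, any two choices are dominated by a third, which proves the independence.

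The last statement follows from the exact residue sequence
$H^0(\cC,\omega^{\log})\to\cO_v^r\to H^1(\cC,\omega_{\cC/\cO_v})=\cO_v$,
in which the second map is the sum.
\end{proof}

With these norms, $\hF(C)=\dg\Omega$ is the stable Faltings height. For $R>0$ and $\eta$ of the third kind with $\Res\eta=D$, we define
\begin{equation}\label{eqn hR}
h_R(\eta)=\sum_{v\nmid\infty}\log\max(1,\|\eta\|_v)
+\frac12\sum_{v\mid\infty}\log\Big(1+\frac{\|\eta-\eta_{D,v}\|_v^2}{R^2}\Big).
\end{equation}
By Lemma~\ref{lem local} this is a nonnegative function on $G(\Qb)$. We put
$$m_R(x)=\inf\{h_R(\xi): \xi\in G(\Qb)\text{ lies over }x\}.$$
Let $\kappa$ be the infimum of $\sum_v\log\|\alpha\|_v$ over the nonzero $\alpha\in\Omega_{\Qb}$. It is finite, by comparison with the Weil height. We will use the two numbers
\begin{equation}\label{eqn beta}
\beta_R=\frac{g\log(1/R)-\hF(C)}{g+1},\qquad \rho_R=\log(1/R)+\kappa.
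\end{equation}

\begin{lemma}\label{lem ineq}
For $\xi,\xi'\in G(\Qb)$ we have
\begin{align}
h_R(2\xi)&\leq h_R(\xi)+\log2,\label{eqn double}\\
h_R(2\xi-\xi')&\leq h_R(\xi)+h_R(\xi')+\tfrac12\log5.\label{eqn three}
\end{align}
If $\xi\neq\xi'$ lie over the same point of $J$, then
\begin{equation}\label{eqn gap}
h_R(\xi)+h_R(\xi')\geq\rho_R.
\end{equation}
\end{lemma}

\begin{proof}
At finite places we use the ultrametric inequality. At infinite places we use, for vectors $a$ and $b$ in a hermitian space,
\begin{gather*}
1+\|2a\|^2\leq4(1+\|a\|^2),\qquad 1+\|2a-b\|^2\leq5(1+\|a\|^2)(1+\|b\|^2),\\
\|a-b\|^2\leq(1+\|a\|^2)(1+\|b\|^2).
\end{gather*}
The first two give (\ref{eqn double}) and (\ref{eqn three}). The third shows that the nonzero holomorphic form $\alpha=\xi-\xi'$ satisfies
$\sum_v\log\|\alpha\|_v+\log(1/R)\leq h_R(\xi)+h_R(\xi')$.
\end{proof}

The affine bundle $G\to J$ is the inverse image of $1$ in an extension of vector bundles
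$0\to\Omega\otimes\cO_J\to\cE\to\cO_J\to0$.
For $x=[D]$, the fibre $\cE_x$ consists of the pairs $(\eta,c)$, where $c$ is a scalar and $\eta$ has at most simple poles with $\Res\eta=cD$. Replacing $D$ by $D+\dv f$ replaces $\eta$ by $\eta+c\,df/f$. We give $\cE_x$ the norms
\begin{equation}\label{eqn norms}
\|(\eta,c)\|_v=
\begin{cases}
\max(|c|_v,\|\eta\|_v), & v\nmid\infty,\\
\big(|c|_v^2+R^{-2}\|\eta-c\,\eta_{D,v}\|_v^2\big)^{1/2}, & v\mid\infty.
\end{cases}
\end{equation}
Let $\PP(\cE)$ be the bundle of lines in $\cE$. It is the disjoint union of $G$ and $\PP(\Omega)\times J$. The height $\sum_v\log\|e\|_v$ of the line spanned by $e$ extends $h_R$ to $\PP(\cE)$, and
\begin{equation}\label{eqn boundary}
h_R\geq\rho_R\quad\text{on }\PP(\Omega)\times J.
\end{equation}

\begin{lemma}\label{lem numbers}
Let $x\in J(\Qb)$.

(a) If $\xi_0,\dots,\xi_g$ are affinely independent points of $G$ over $x$, then $\sum_jh_R(\xi_j)\geq(g+1)\beta_R$.

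(b) The infimum of $h_R$ on $\PP(\cE_x)(\Qb)$ is at most $\beta_R+\frac12\log(g+1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem local}, the quotient norm on $\cE_x/\Omega$ is $|c|_v$ at every place. Hence $\dg\cE_x=\hF(C)-g\log(1/R)=-(g+1)\beta_R$, and (a) is Hadamard's inequality.

Part (b) is the absolute Siegel lemma, which is \cite[Theorem 5.2]{Zh2} applied to projective space. It says that in a hermitian bundle $E$ of rank $n$ over a ring of integers, the infimum of the heights of the lines of $E_{\Qb}$ is at most $-\frac1n\dg E+\frac12\sum_{j=2}^n\frac1j$.
\end{proof}

A sequence in an irreducible variety is \textit{generic} if every proper closed subset contains only finitely many of its terms. Any sequence of points has a subsequence that is generic in some irreducible subvariety: take a minimal closed subset containing infinitely many terms. A \textit{torsion coset} in $J$ is a translate of an abelian subvariety by a torsion point. A sequence in $J$ is \textit{strict} if every proper torsion coset contains only finitely many of its terms.

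\begin{theorem}[Ullmo \cite{U}, Zhang \cite{Zh4}]\label{thm UZ}
An irreducible subvariety of $J_{\Qb}$ that contains a generic sequence with $\hh\to0$ is a torsion coset. In particular, a strict sequence with $\hh\to0$ is generic in $J$.
\end{theorem}

\section{Minima in families}\label{sec minima}

In this section we prove result (iii), and then apply it to $\PP(\cE)$. Varieties are irreducible and defined over $\Qb$. We use adelic line bundles as in \cite{Zh3} and \cite{YZ}. Products of barred symbols are arithmetic intersection numbers, and products of unbarred symbols are geometric ones. A real number $c$ also denotes the trivial bundle with constant metric of height $c$, which is nef if $c\geq0$. Intersection numbers of nef bundles are nonnegative.

\begin{theorem}[Yuan {\cite[Theorem 2.2]{Y1}, \cite[Theorem 5.2.2]{YZ}}]\label{thm Yuan}
Let $\bar A$ and $\bar B$ be nef adelic line bundles on a projective variety $W$ of dimension $n$. If $\bar A^{n+1}>(n+1)\bar A^n\bar B$, then for some $k\geq1$ the bundle $k(\bar A-\bar B)$ has a nonzero section $s$ of norm at most $1$ at every place.
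\end{theorem}

Such a section gives $h_{\bar A}\geq h_{\bar B}$ outside $\dv s$. By the induction formula for intersection numbers \cite{CT}, it also gives
\begin{equation}\label{eqn induction}
k(\bar A-\bar B)\bN_1\cdots\bN_n\cdot W\geq\bN_1\cdots\bN_n\cdot\dv s
\end{equation}
for all nef $\bN_1,\dots,\bN_n$.

Let $Y$ be a projective variety of dimension $d\geq1$, with a nef adelic line bundle $\bL$ such that
\begin{equation}\label{eqn zero}
L^d>0,\qquad \bL^{d+1}=0.
\end{equation}
Let $\pi:X\to Y$ be a surjective morphism of projective varieties. Let $\bM$ be an adelic line bundle on $X$ such that $M$ is ample on the generic fibre and $\bM+\pi^*\bN$ is nef for some nef $\bN$ on $Y$. We omit $\pi^*$ from the notation.

A \textit{multisection} is a subvariety $Z\subset X$ of dimension $d$ that dominates $Y$. We call it a \textit{$\theta$-multisection} if, for some $a\geq0$,
$$h_{\bM}\leq\theta+a\,h_{\bL}\quad\text{on a dense open subset of }Z.$$

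\begin{theorem}\label{thm minima}
For $y\in Y(\Qb)$, let $\mu(y)$ be the infimum of $h_{\bM}$ on $X_y(\Qb)$. Let $\mu$ be the infimum of the numbers $\theta$ for which a $\theta$-multisection exists. Then $\mu(y_n)\to\mu$ for every generic sequence $(y_n)$ in $Y$ with $h_{\bL}(y_n)\to0$.
\end{theorem}

\begin{proof}
Suppose first that $\bM-1$ is nef. For a subvariety $W\subset X$ of dimension $d+e$ that dominates $Y$, put
$$\deg W=M^eL^d\cdot W>0,\qquad H(W)=\frac{\bM^{e+1}\bL^d\cdot W}{(e+1)\deg W}\geq1.$$
By (\ref{eqn zero}) and the projection formula,
\begin{equation}\label{eqn projection}
\bM^e\bL^{d+1}\cdot W=0.
\end{equation}

\textbf{Claim 1:} If $0\leq c<H(W)$, then for large $a$ a positive multiple of $\bM+a\bL-c$ has a nonzero section on $W$ of norm at most $1$ at every place. In particular, $h_{\bM}\geq c-a\,h_{\bL}$ on a dense open subset of $W$.

Take $\bar A=\bM+a\bL$ and $\bar B=c$. On $W$ we have
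\begin{align*}
\bar A^{d+e+1}&\geq\binom{d+e+1}{d}(e+1)\,a^dH(W)\deg W,\\
(d+e+1)\bar A^{d+e}\bar B&=(d+e+1)\binom{d+e}{d}\,a^d\,c\deg W+O(a^{d-1}).
\end{align*}
The two numerical coefficients are equal, so Theorem~\ref{thm Yuan} applies.

\textbf{Claim 2:} A multisection $Z$ is a $c$-multisection for every $c>H(Z)$.

Take $\bar A=a\bL+c$ and $\bar B=\bM$. By (\ref{eqn projection}), on $Z$ we have
$$\bar A^{d+1}=(d+1)\,a^d\,c\deg Z,\qquad \bar A^d\bar B=a^dH(Z)\deg Z+O(a^{d-1}).$$
Again Theorem~\ref{thm Yuan} applies for large $a$.

\textbf{Claim 3:} $H(W)\geq\mu$ for every $W$ that dominates $Y$.

We use induction on $e$. The case $e=0$ follows from Claim 2. Let $e\geq1$ and $0\leq c<H(W)$. Take a section $s$ of $k(\bM+a\bL-c)$ as in Claim 1, and write $\dv s=\sum n_iW_i$. If $W_i$ does not dominate $Y$, then $M^{e-1}L^d\cdot W_i=0$ and $\bM^e\bL^d\cdot W_i\geq0$. Since $L^{d+1}$ is numerically trivial on $X$, the dominant components satisfy $\sum n_i\deg W_i=k\deg W$. Now (\ref{eqn projection}), (\ref{eqn induction}) and the induction hypothesis give
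\begin{align*}
k\big((e+1)H(W)-c\big)\deg W&=k(\bM+a\bL-c)\bM^e\bL^d\cdot W\\
&\geq\sum_{W_i\text{ dominant}}n_i\,e\,H(W_i)\deg W_i\\
&\geq k\,e\,\mu\deg W.
\end{align*}
Letting $c$ tend to $H(W)$ proves the claim.

We now compare $\mu(y_n)$ with $\mu$. A dense open subset of a multisection meets $X_{y_n}$ for all large $n$. Hence $\limsup\mu(y_n)\leq\mu$.

For the other inequality, pass to a subsequence along which $\mu(y_n)$ tends to its lower limit. Choose $z_n\in X_{y_n}(\Qb)$ with $h_{\bM}(z_n)\leq\mu(y_n)+1/n$. After passing to a further subsequence, $(z_n)$ is generic in a subvariety $W$. This subvariety dominates $Y$, because $(y_n)$ is generic. By Claims 1 and 3,
$$\liminf h_{\bM}(z_n)\geq H(W)\geq\mu.$$
This proves the theorem when $\bM-1$ is nef.

In general, add $1$ to $\bN$, so that $\bN-1$ and $\bM+\bN-1$ are nef. Put $b=\bN\bL^d/L^d$, computed on $Y$. Apply Claims 1 and 2 to the identity map of $Y$ and the bundle $\bN$. They show that for each $\varepsilon>0$ there is an $a$ with
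$|h_{\bN}-b|\leq\varepsilon+a\,h_{\bL}$ on a dense open subset of $Y$. Therefore replacing $\bM$ by $\bM+\bN$ adds $b$ to $\mu$ and adds $b+o(1)$ to $\mu(y_n)$. The general case follows.
\end{proof}

\begin{remark}\label{rem bundle}
Suppose that $Y$ is smooth and $\mathcal V$ is a hermitian vector bundle on a projective model $\cY$ of $Y$. Then $X=\PP(\mathcal V)_{\Qb}$ and $\bM=\cO(1)$ satisfy the hypotheses. Indeed, let $\bN$ be a large multiple of an ample bundle on $\cY$ with positive curvature. Then $\bM+\bN$ is ample with positive curvature, and it becomes nef after adding a constant. The same holds for the Grassmann bundles of $\mathcal V$.
\end{remark}

To use this for $h_R$, we need to know that the norms (\ref{eqn norms}) come from a model.

\begin{lemma}\label{lem model}
Let $Y\subset J$ be a subvariety. There are a smooth projective variety $Y'$, a generically finite surjection $p:Y'\to Y$, and a hermitian vector bundle $\mathcal V$ on a projective model of $Y'$, with the following properties. The restriction of $\mathcal V$ to $Y'$ is $p^*\cE$. At the algebraic points of a dense open subset of $Y'$, the norms induced by $\mathcal V$ are those of (\ref{eqn norms}).
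\end{lemma}

\begin{proof}
Fix a point of $C$, and choose a subvariety of $C^g$ that maps generically finitely onto $Y$ under the Abel--Jacobi map. Over its function field, the generic point of $Y$ is the class of a divisor $D=\sum_{i=1}^rm_iy_i$, where $r\geq1$ and the $y_i$ are distinct rational points.

The moduli stack of stable pointed curves is proper over $\ZZ$. So after a finite extension of this function field, $(C,y_1,\dots,y_r)$ extends to a stable pointed curve $f:\cC\to\cY$ over a projective arithmetic variety (see \cite[2.24 and 4.17]{dJ}). By blowing up, we may assume that the generic fibre $Y'$ of $\cY$ is smooth and maps to $C^g$. Put
$$\mathcal V=\{(\eta,c)\in f_*\omega^{\log}\oplus\cO_{\cY}:\ \Res_{y_i}\eta=c\,m_i\text{ for all }i\}.$$
By the residue sequence, $\mathcal V$ is an extension of $\cO_{\cY}$ by the vector bundle $f_*\omega_{\cC/\cY}$, and its formation commutes with base change. Consider the open subset of $Y'$ over which $\cC$ is the constant curve $C$. There we have $\mathcal V=p^*\cE$, and by definition $\mathcal V$ induces the norms (\ref{eqn norms}) at the finite places.

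We check that this identification extends over $Y'$. Since $Y'$ is normal, it suffices to compare the two lattices over the local ring $\cO_w$ of a point $w$ of codimension one. A section of $p^*G$ over $\cO_w$ is a relative connection on $\cO(D)$ over $C\times\operatorname{Spec}\cO_w$. The associated form $\eta=\nabla1/1$ is locally the sum of a logarithmic derivative and a regular form. As in Lemma~\ref{lem local}, it follows that $\|\eta\|_w\leq1$. By the same lemma, the holomorphic forms of norm at most $1$ are $\Omega\otimes\cO_w$. Hence both lattices are generated by $\Omega$ and $(\eta,1)$.

Finally, the archimedean norms (\ref{eqn norms}) form a smooth metric on $\cE$, because $[D]\mapsto\eta_{D,v}$ is a real analytic section of $G_v(\CC)\to J_v(\CC)$. We give $\mathcal V$ its pull-back.
\end{proof}

From now on, $\theta$-multisections lie in $\PP(\cE)|_Y$ and are taken with respect to $h_R$ and $\hh$.

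\begin{proposition}\label{prop limit}
Let $Y\subset J$ be a torsion coset of positive dimension, and let $(x_n)$ be a generic sequence in $Y$ with $\hh(x_n)\to0$. Then the infimum of $h_R$ on $\PP(\cE_{x_n})(\Qb)$ converges to the infimum of the $\theta$ for which there is a $\theta$-multisection over $Y$.
\end{proposition}

\begin{proof}
The canonical adelic line bundle defining $\hh$ is nef, and torsion cosets have height zero \cite{Zh3}. So its pull-back to the variety $Y'$ of Lemma~\ref{lem model} satisfies (\ref{eqn zero}). Any lift of $(x_n)$ to $Y'$ is generic. By Remark~\ref{rem bundle}, Theorem~\ref{thm minima} applies to $\PP(p^*\cE)$. Taking images, or dominant components of inverse images, shows that a $\theta$-multisection exists over $Y'$ if and only if one exists over $Y$.
\end{proof}

\section{The case of a strict sequence}\label{sec strict}

In this section we prove result (i). By Proposition~\ref{prop limit}, approximations at a strict sequence of small points can be replaced by a single algebraic family of approximations. Unlike a sequence, such a family can be multiplied by $2$ and then compared with itself in one fibre.

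For an abelian subvariety $B\subset J$, let $G_B$ be its inverse image in $G$. Call a closed subvariety $F\subset G_B$ an \textit{affine family of rank $e$} over $B$ if it dominates $B$ and its generic fibre is an affine subspace of dimension $e$. Let $[2]$ denote multiplication by $2$ on $G_B$.

\begin{lemma}\label{lem invariant}
If $F$ is an affine family of rank $e$ over $B$, then so is $[2]^{-1}F$. If moreover $[2]F\subset F$, then $e\geq\dim B$.
\end{lemma}

\begin{proof}
The map $[2]$ is finite and \'etale, so every component of $[2]^{-1}F$ dominates $B$. It sends the fibre over $x$ onto the fibre over $2x$ by an affine isomorphism. Hence the generic fibre of $[2]^{-1}F$ is an affine subspace of dimension $e$. In particular $[2]^{-1}F$ is irreducible, and the first statement follows.

If $[2]F\subset F$, then $F=[2]^{-1}F$ by dimension. So $F$ is stable under translation by all points of $G_B$ whose order is a power of $2$. At an archimedean place these points are dense in the maximal compact subgroup of $G_B(\CC)$. This subgroup has real dimension $2\dim B$, and it is totally real by (\ref{eqn Betti}). A complex subvariety containing a translate of it has dimension at least $2\dim B$. Thus $\dim B+e\geq2\dim B$.
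\end{proof}

\begin{proposition}\label{prop lower}
If there is a $\theta$-multisection over $J$ that meets $G$, then $\theta\geq\beta_R-\frac g2\log2$.
\end{proposition}

\begin{proof}
Let $Z_0$ be its intersection with $G$, and put $Z_j=[2^j]Z_0$. By (\ref{eqn double}), there is an $a\geq0$ such that
\begin{equation}\label{eqn Zj}
h_R\leq\theta+j\log2+a\,\hh\quad\text{on a dense open subset of }Z_j.
\end{equation}
Let $k=\Qb(J)$. The geometric generic fibres of $Z_0,\dots,Z_j$ form a finite Galois stable set $S_j$ in an affine space of dimension $g$ over $\bar k$. Its affine span is defined over $k$. Let $F_j$ be the corresponding affine family over $J$, and let $e_j$ be its rank.

The affine family $[2]^{-1}F_{j+1}$ contains $Z_0,\dots,Z_j$. Hence it contains $F_j$, that is, $[2]F_j\subset F_{j+1}$. If $e_{j+1}=e_j$, then $F_{j+1}=F_j$, and Lemma~\ref{lem invariant} gives $e_j=g$. By induction, $e_j\geq j$ for $0\leq j\leq g$. So we can successively choose affinely independent points $\xi_j\in S_j$ for $j=0,\dots,g$.

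These points spread out to morphisms from a variety $J'$ that is dominant and generically finite over $J$. Each $\xi_j$ dominates some $Z_i$ with $i\leq j$. Shrink $J'$ so that the $\xi_j$ are affinely independent at every point and take values in the open sets of (\ref{eqn Zj}). The image of $J'$ still contains a torsion point $x$. Over $x$ we obtain $g+1$ affinely independent points, the $j$-th of which has height at most $\theta+j\log2$. By Lemma~\ref{lem numbers}(a),
$$(g+1)\theta+\frac{g(g+1)}2\log2\geq(g+1)\beta_R.$$
This is the required inequality.
\end{proof}

\begin{theorem}\label{thm sharp}
Suppose that
\begin{equation}\label{eqn R}
\log(1/R)>\frac{g+1}2\log(g+1)-(g+1)\kappa-\hF(C).
\end{equation}
Then $m_R(x)\leq\beta_R+\frac12\log(g+1)$ for every $x\in J(\Qb)$. There is a number $m_R$ such that $m_R(x_n)\to m_R$ for every strict sequence with $\hh(x_n)\to0$, and
$$-\frac g2\log2\ \leq\ m_R-\frac{g\log(1/R)-\hF(C)}{g+1}\ \leq\ \frac12\log(g+1).$$
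\end{theorem}

\begin{proof}
Condition (\ref{eqn R}) says that $\rho_R>\beta_R+\frac12\log(g+1)$. By (\ref{eqn boundary}) and Lemma~\ref{lem numbers}(b), the infimum of $h_R$ on $\PP(\cE_x)$ equals $m_R(x)$, and the upper bounds hold.

By Theorem~\ref{thm UZ} the sequence is generic in $J$. Proposition~\ref{prop limit} now gives convergence to a limit $m_R<\rho_R$ that does not depend on the sequence. For $m_R<\theta<\rho_R$, it also gives a $\theta$-multisection. Since torsion points are dense in $J$, this multisection contains points with $h_R\leq\theta$. So it meets $G$, by (\ref{eqn boundary}). We apply Proposition~\ref{prop lower} and let $\theta$ tend to $m_R$.
\end{proof}

Since $g+1\leq2^g$, this proves the estimate in (i). We can also state the lower bound in the classical language of Diophantine approximation. Define the \textit{denominator} of $\eta$ to be the exponential of the first sum in (\ref{eqn hR}).

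\begin{corollary}\label{cor Roth}
Suppose that $J$ is geometrically simple. Let $Q\geq1$, and let $R$ satisfy (\ref{eqn R}) and
$$R^g\,Q^{g+1}<2^{-(g+1)^2/2}\,e^{-\hF(C)}.$$
Then there is an $\varepsilon>0$ such that only finitely many classes $[D]$ with $\hh([D])\leq\varepsilon$ admit a differential $\eta$ with residue divisor $D$, denominator at most $Q$, and $\|\eta-\eta_{D,v}\|_v\leq R$ at all infinite places.
\end{corollary}

\begin{proof}
Otherwise there is a sequence of distinct such classes $x_n$ with $\hh(x_n)\to0$. It is strict, since $J$ is simple. But
$m_R(x_n)\leq\log Q+\frac12\log2<\beta_R-\frac g2\log2$,
contrary to Theorem~\ref{thm sharp}.
\end{proof}

\section{The case of an arbitrary sequence}\label{sec arbitrary}

In this section we prove result (ii). Small points may now accumulate on a proper torsion coset, which multiplication by $2$ need not preserve. We therefore double about a point of the coset.

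\begin{theorem}\label{thm finite}
Let $R>0$ and $\theta\geq0$ satisfy
\begin{equation}\label{eqn theta}
3\theta+\tfrac12\log5<\log(1/R)+\kappa.
\end{equation}
Then there is an $\varepsilon>0$ such that the set
$$\{\xi\in G(\Qb):\ \hh(\xi)\leq\varepsilon,\ h_R(\xi)\leq\theta\}$$
is finite.
\end{theorem}

\begin{proof}
Suppose not. Then there are distinct points $\xi_n$ with $h_R(\xi_n)\leq\theta$ and $\hh(\xi_n)\to0$. By (\ref{eqn gap}), their images $x_n\in J$ are distinct. After passing to a subsequence, $(x_n)$ is generic in a subvariety $Y$ of positive dimension. By Theorem~\ref{thm UZ}, $Y$ is a torsion translate of an abelian subvariety $B\neq0$.

Choose $\theta'>\theta$ that still satisfies (\ref{eqn theta}). Proposition~\ref{prop limit} gives a $\theta'$-multisection $Z$ over $Y$, and $Z$ meets $G$ by (\ref{eqn boundary}). Choose a dense open $U\subset Y$ over which $Z$ is finite \'etale, lies in $G$, and satisfies its height bound. All points of $Z$ over a torsion point of $U$ have $h_R\leq\theta'$. By (\ref{eqn gap}) there is only one of them. So $Z$ is the graph of a section $\sigma:U\to G$.

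Fix a torsion point $x_0\in U$. Let $x\in U$ be a torsion point with $2x-x_0\in U$. The points $\sigma(2x-x_0)$ and $2\sigma(x)-\sigma(x_0)$ lie in the same fibre. By (\ref{eqn three}), the sum of their heights is at most $3\theta'+\frac12\log5<\rho_R$. So (\ref{eqn gap}) forces
$$\sigma(2x-x_0)-\sigma(x_0)=2\big(\sigma(x)-\sigma(x_0)\big).$$
Such points $x$ are dense in $Y$. Hence the closure $F$ of $\sigma(U)-\sigma(x_0)$ is an affine family of rank $0$ over $B$ with $[2]F\subset F$. This contradicts Lemma~\ref{lem invariant}.
\end{proof}

\begin{corollary}\label{cor Bogomolov}
The points of $G(\Qb)$ at which $\hh+h_1$ vanishes form a finite subgroup. There is an $\varepsilon>0$ such that $\hh+h_1\geq\varepsilon$ at all other points of $G(\Qb)$.
\end{corollary}

\begin{proof}
Choose $R\leq1$ such that (\ref{eqn theta}) holds with $\theta=1$. Bernoulli's inequality gives $h_R\leq R^{-2}h_1$. So by Theorem~\ref{thm finite}, only finitely many points satisfy $\hh+h_1\leq\varepsilon$ when $\varepsilon$ is small. Decreasing $\varepsilon$ gives the lower bound. A zero of $\hh+h_1$ is a class that lies over a torsion point, has $\|\eta\|_v\leq1$ at all finite places, and equals $\eta_{D,v}$ at all infinite places. These conditions define a subgroup.
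\end{proof}

We close by collecting the bounds, for $R$ satisfying (\ref{eqn R}). Every $x\in J(\Qb)$ has
$$m_R(x)\leq\frac{g\log(1/R)-\hF(C)}{g+1}+\frac12\log(g+1).$$
Along a strict sequence of small points, $m_R(x_n)$ converges and
$$\lim m_R(x_n)\geq\frac{g\log(1/R)-\hF(C)}{g+1}-\frac g2\log2.$$
Along any sequence of distinct points with $\hh(x_n)\to0$,
$$\liminf m_R(x_n)\geq\frac13\big(\log(1/R)+\kappa\big)-\frac16\log5.$$

\end{document}
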